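\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dif}{\,\mathrm d}

\begin{document}
\title{Berry--Esseen bounds for Student's statistic with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1,\dots,X_n$ be i.i.d.\ and let $T_n=\sum X_i/(\sum X_i^2)^{1/2}$. Logan, Mallows, Rice and Shepp found the limit law $G$ of $T_n$ for tails of index $\alpha\in(0,2)$. We prove the corresponding Berry--Esseen inequality: for every distribution and every $n$,
$$\sup_y|\PP(T_n\le y)-G(y)|\le C\big(\delta_n+|b|n^{-1/\alpha}\big),$$
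where $\delta_n$ is a weighted discrepancy between the rescaled distribution and a stable L\'evy measure, and $b$ is the drift parameter of the limit. No smoothness is assumed, and a similar bound holds in total variation.

Under second order tail conditions we obtain matching lower bounds. For symmetric Pareto variables the exact order is $n^{1-2/\alpha}$, which is smaller than $1/n$ when $\alpha<1$. For symmetric variables we also prove that the error decays like a power of $n$ if and only if the tail is a power function up to a remainder of lower power order.
\end{abstract}
\maketitle

\section{Introduction}
Let $X,X_1,X_2,\dots$ be i.i.d.\ random variables and write
$$S_n=X_1+\dots+X_n,\qquad V_n^2=X_1^2+\dots+X_n^2,\qquad T_n=S_n/V_n,$$
with $T_n=0$ if $V_n=0$. Student's statistic $t_n=T_n\sqrt{(n-1)/(n-T_n^2)}$ is an increasing function of $T_n$. If $\E X=0$ and $\E X^2=1$, the Berry--Esseen theorem of Bentkus and G\"otze \cite{BG} gives
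$$\sup_y|\PP(T_n\le y)-\Phi(y)|\le Cn^{-1/2}\E|X|^3 .$$
Gin\'e, G\"otze and Mason \cite{GGM} showed that $T_n$ is asymptotically standard normal exactly when $X$ is centered and attracted to the normal law. Hall and Wang \cite{HW} determined the rate throughout that domain.

If $X$ is attracted to a strictly stable law of index $\alpha<2$, then $T_n$ still converges, but not to a normal law. This was discovered in 1973 by Logan, Mallows, Rice and Shepp \cite{LMRS}, and Chistyakov and G\"otze \cite{CG} proved the converse. The theorem underlies inference for heavy tailed data, since it requires no estimate of the norming constants \cite{RW,BGY}. However, we have found no bound on its error in the literature. Known rates for $S_n$ alone, such as those in \cite{Hall,KK,Xu}, do not give one: $\{T_n\le y\}$ is a parabolic region for the pair $(S_n,V_n^2)$, whose summands lie on a curve and may be discrete.

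The purpose of this paper is to determine this error. We prove three theorems. The first is an inequality valid for all distributions, whose right side tends to zero throughout the domain of attraction. The second shows that the resulting rates are exact under second order tail conditions. The third characterizes the symmetric distributions for which the error is $O(n^{-\kappa})$ for some $\kappa>0$. We do not obtain such a characterization without symmetry, and our constants are not explicit.

We give three examples. The first is the Pareto distribution, for which self-normalization improves the order of convergence when $\alpha<1$. The second concerns perturbed and lattice tails. The third gives an error bound for critical values obtained by subsampling.

Let us describe the method. Scale invariance allows us to write the limit \emph{exactly} as the self-normalized sum of $n$ Pareto variables and an independent remainder. This is why our bound has no term of order $1/n$. To compare the two samples, we stop at the first dyadic interval containing eleven observations. Observations at or above this level can be replaced by Pareto variables at a small cost, because in each variable the event $\{T_n\le y\}$ consists of at most two intervals. The eleven new variables make the test function smooth, and the smaller observations are then replaced by Lindeberg's method. For the lower bounds we compute one transform of $T_n$, and a differential equation shows that its leading error term cannot vanish. The characterization combines a Tauberian argument with convexity.

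Several ingredients have earlier sources. The series representation is due to LePage, Woodroofe and Zinn \cite{LWZ}, and its truncation error for stable laws was studied in \cite{BGP}. Xu \cite{Xu} bounds the error for $S_n$ by a second derivative times an $L^1$ discrepancy between truncated kernels; \eqref{e:kernel} below is an estimate of this kind, written in terms of tails. M\"uller \cite{Mu} separates the extremes from the rest of the sample to refine the approximation of $t_n$ when $2<\alpha<3$. Our transforms are variants of those in \cite{LMRS,CG}, and the moment formula in Section \ref{s:conv} is of the type used in \cite{FJT}. For sample maxima, an analogue of our third theorem was proved by Falk and Marohn \cite{FM}.

Section \ref{s:main} states the results and Section \ref{s:ex} gives the examples. The three theorems are proved in Sections \ref{s:upper}, \ref{s:lower} and \ref{s:conv}. Two analytic lemmas are proved in the appendix.

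\section{Main results}\label{s:main}
Fix $\alpha\in(0,2)$ and $p,q\ge0$ with $p+q=1$, and let
$$\nu(\mathrm dx)=\alpha|x|^{-1-\alpha}\big(p1_{\{x>0\}}+q1_{\{x<0\}}\big)\dif x .$$
If $\alpha\ne1$, put $b=\alpha(p-q)/(1-\alpha)$. If $\alpha=1$, we require $p=q$ and let $b$ be any real number. In all cases,
\begin{equation}\label{e:b}
\int_{r<|x|\le r'}x\,\nu(\mathrm dx)=b\,(r'^{\,1-\alpha}-r^{1-\alpha}),\qquad |p-q|\le C|b| .
\end{equation}
Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit rate Poisson process, and let $\epsilon_i$ be independent signs with $\PP(\epsilon_i=1)=p$. The points $x_i=\epsilon_i\Gamma_i^{-1/\alpha}$ form a Poisson process with intensity $\nu$. Define
$$S=\lim_{r\downarrow0}\Big(\sum_i x_i1_{\{|x_i|>r\}}+br^{1-\alpha}\Big),\qquad V^2=\sum_ix_i^2,\qquad T=S/V .$$
The limit exists almost surely by \eqref{e:b} and martingale convergence. The laws of these variables $T$ are exactly the non-normal limit laws of $T_n$ that are not concentrated on $\{-1,1\}$; see \cite[Theorem 1.1]{CG} and \cite{CH}. We write
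$$G(y)=\PP(T\le y),\qquad \Delta_n=\sup_y|\PP(T_n\le y)-G(y)| .$$

For $a>0$, let $\mu$ be the law of $X/a$ and put
$$H(x)=|n\PP(X>ax)-px^{-\alpha}|+|n\PP(X<-ax)-qx^{-\alpha}|,\qquad x>0 .$$
Our discrepancies are
\begin{align*}
\delta_n(a)&=\sup_{x>0}(x^2\wedge1)H(x)+\int_0^1xH(x)\dif x+\Big|\frac na\E[X1_{\{|X|\le a\}}]-b\Big|,\\
\delta_n^*(a)&=\int(x^2\wedge1)\,|n\mu-\nu|(\mathrm dx).
\end{align*}

\begin{theorem}\label{t:BE}
There is a constant $C$, depending only on $(\alpha,p,b)$, such that for every distribution of $X$, every $n\ge1$ and every $a>0$,
\begin{align*}
\Delta_n&\le C\big(\delta_n(a)+|b|n^{-1/\alpha}\big),\\
\sup_{B\ \mathrm{Borel}}|\PP(T_n\in B)-\PP(T\in B)|&\le C\big(\delta_n(a)+\delta^*_n(a)+|b|n^{-1/\alpha}\big).
\end{align*}
\end{theorem}

\begin{remark}
At $x=(2n)^{-1/\alpha}$ we have $H(x)\ge n$. Hence
\begin{equation}\label{e:floor}
\delta_n(a)\ge2^{-2/\alpha}n^{1-2/\alpha},
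\end{equation}
and the term $|b|n^{-1/\alpha}$ can be omitted unless $\alpha<1$ and $p\ne q$. The same bound holds for Student's statistic in the form $|\PP(t_n\le y)-G(y\sqrt{n/(n-1+y^2)})|\le\Delta_n$.
\end{remark}

\begin{remark}\label{r:zero}
Suppose that $\PP(|X|>x)$ is regularly varying of index $-\alpha$, that $\PP(X>x)/\PP(|X|>x)\to p$, and that $\E X=0$ if $\alpha>1$. Choose $a=a_n$ with $n\PP(|X|>a_n)\to1$. Then $H\to0$ uniformly away from zero, and Potter's bounds \cite{BGT} give $H(x)\le Cx^{-1-\alpha/2}$ on $(0,1]$. So the first two terms of $\delta_n(a_n)$ tend to zero. The third tends to zero by Karamata's theorem if $\alpha\neq1$; if $\alpha=1$, this is the centering condition that determines $b$.
\end{remark}

To obtain rates, set
$$h_+(x)=\PP(X>x)-px^{-\alpha},\qquad h_-(x)=\PP(X<-x)-qx^{-\alpha}.$$
Taking the scale constant to be one is no restriction, as $T_n$ is scale invariant. We consider three cases, and attach an integer $m$ to each:
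\begin{itemize}
\item[(A)] $1<\alpha<2$ and $\E X=0$, with $m=2$;
\item[(B)] $0<\alpha<2$, $X$ is symmetric, $p=q$ and $b=0$, with $m=2$;
\item[(C)] $0<\alpha<1$, with $m=1$.
\end{itemize}
For $\rho>\alpha$ let
$$\omega_n=\begin{cases}n^{1-\rho/\alpha},&\rho<m,\\ n^{1-m/\alpha}\log n,&\rho=m,\\ n^{1-m/\alpha},&\rho>m.\end{cases}$$

\begin{corollary}\label{c:rate}
In each of the cases {\rm(A)--(C)}, if $h_\pm(x)=O(x^{-\rho})$ as $x\to\infty$, then $\Delta_n=O(\omega_n)$.
\end{corollary}

Our second theorem shows that all these orders are exact.

\begin{theorem}\label{t:exact}
In one of the cases {\rm(A)--(C)}, suppose that $h_\pm(x)=(A_\pm+o(1))x^{-\rho}$ as $x\to\infty$, and that
$$\begin{cases}(A_+,A_-)\ne(0,0),&\text{if }\rho<m,\\
A_++(-1)^mA_-\ne0,&\text{if }\rho=m,\\
\gamma:=\int_0^\infty x^{m-1}\big(h_+(x)+(-1)^mh_-(x)\big)\dif x\ne0,&\text{if }\rho>m.\end{cases}$$
Then $\Delta_n/\omega_n$ is bounded away from zero and infinity for large $n$.
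\end{theorem}

The third theorem is a converse to Corollary \ref{c:rate}. Its first condition involves no assumption on the tails.

\begin{theorem}\label{t:conv}
Let $X$ be symmetric, $p=q$ and $b=0$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Delta_n=O(n^{-\kappa})$ for some $\kappa>0$;
\item[(ii)] $\PP(|X|>x)=Ax^{-\alpha}+O(x^{-\rho})$ as $x\to\infty$, for some $A>0$ and $\rho>\alpha$.
\end{itemize}
\end{theorem}

We record an identity that is used several times.

\begin{lemma}\label{l:parts}
Let $\sigma$ be a measure on $\R$ which is finite outside each neighbourhood of $0$, and let $k\in C^1(\R)$ with $k(0)=0$. If the integrals on the right converge absolutely, then
$$\int k\dif\sigma=\int_0^\infty k'(x)\sigma((x,\infty))\dif x-\int_0^\infty k'(-x)\sigma((-\infty,-x))\dif x .$$
\end{lemma}
\begin{proof}
Write $k(y)=\int_0^yk'(x)\dif x$ and apply Fubini's theorem.
\end{proof}

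\section{Three examples}\label{s:ex}

\noindent{\bf Example 1: Pareto distributions.}
Let $\PP(Y>x)=x^{-\alpha}$ for $x\ge1$, and let $X$ be $Y$ with an independent symmetric sign. We are in case (B), $\rho$ is arbitrarily large, and $\gamma=\int_0^1x(1-x^{-\alpha})\dif x<0$. Also $\delta_n^*(n^{1/\alpha})=\frac{\alpha}{2-\alpha}n^{1-2/\alpha}$. So the Kolmogorov and total variation distances both have exact order
$$n^{1-2/\alpha},\qquad 0<\alpha<2 .$$
For $\alpha<1$ the rate for the ordinary normalized sum is $1/n$ \cite{KK}. For instance, at $\alpha=1/2$ self-normalization improves $n^{-1}$ to $n^{-3}$.

Next let $\alpha>1$ and $X=Y-\E Y$. This is case (A) with $p=1$ and $\rho=\alpha+1$. By dominated convergence,
$$2\gamma=\lim_{M\to\infty}\Big(\E[X^2\wedge M^2]-\frac{2M^{2-\alpha}}{2-\alpha}\Big)=-\frac{\alpha}{2-\alpha}-(\E Y)^2<0 .$$
Thus $\Delta_n$ again has exact order $n^{1-2/\alpha}$.

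\medskip
\noindent{\bf Example 2: Perturbed and lattice tails.}
Let $X$ be symmetric with $\PP(|X|>x)=x^{-\alpha}+Ax^{-\rho}$ for large $x$, where $A\ne0$. The exact order of $\Delta_n$ is $n^{1-\rho/\alpha}$ if $\alpha<\rho<2$, and $n^{1-2/\alpha}\log n$ if $\rho=2$.

Now let $\alpha<1$, and let $X$ be symmetric and integer valued with $\PP(|X|\ge j)=j^{-\alpha}$ for $j\ge1$. Corollary \ref{c:rate} with $\rho=\alpha+1$ gives $\Delta_n=O(n^{-1/\alpha})$. This order is exact, because $\PP(T=0)=0$, while $\PP(S_n=0)$ has order $n^{-1/\alpha}$ by Gnedenko's local limit theorem.

\medskip
\noindent{\bf Example 3: Subsampling \cite{RW}.}
To test $\E X=0$, split the sample into $\lfloor n/l\rfloor$ blocks of length $l$. Let $\widehat G$ be the empirical distribution function of the self-normalized sums of these blocks. By the Dvoretzky--Kiefer--Wolfowitz inequality,
$$\E\sup_y|\widehat G(y)-\PP(T_n\le y)|\le C\sqrt{l/n}+\Delta_l+\Delta_n .$$
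In case (A) with $h_\pm(x)=O(x^{-\rho})$ and $\rho>2$, the choice $l=\lfloor n^{\alpha/(4-\alpha)}\rfloor$ gives the error $O(n^{-(2-\alpha)/(4-\alpha)})$.

\section{Proof of Theorem \ref{t:BE}}\label{s:upper}
In this section, $C$ and $c$ are positive constants depending only on $(\alpha,p,b)$. We put
$$u=n^{-1/\alpha},\qquad \pi=\tfrac1n\,\nu(\,\cdot\,\cap\{|x|>u\}),$$
so that $\pi$ is a probability measure and $u^{1-\alpha}=nu$.

\subsection{A representation and a smoothing estimate}
\begin{lemma}\label{l:rep}
There are i.i.d.\ variables $\eta_1,\dots,\eta_n$ with law $\pi$, and an independent pair $R=(R_1,R_2)$ with $R_2\ge0$, such that
$$T=\frac{\sum_i\eta_i+R_1}{(\sum_i\eta_i^2+R_2)^{1/2}},\qquad \E R_1=(p-q)u+(n+1)bu,\qquad \operatorname{Var}R_1+\E R_2\le Cnu^2 .$$
In particular, $\E|T|<\infty$.
\end{lemma}
\begin{proof}
Let $\Gamma=\Gamma_{n+1}$ and $\lambda=(\Gamma/n)^{1/\alpha}$, so that $\lambda x_i=\epsilon_i(n\Gamma_i/\Gamma)^{-1/\alpha}$. The ratios $\Gamma_i/\Gamma$, $i\le n$, are uniform order statistics, independent of $(\Gamma_i)_{i>n}$. Therefore $\lambda x_1,\dots,\lambda x_n$, taken in random order, are i.i.d.\ with law $\pi$. Call them $\eta_i$, and define $R$ by $\lambda S=\sum\eta_i+R_1$ and $\lambda^2V^2=\sum\eta_i^2+R_2$. Then
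$$R_1=\epsilon_{n+1}u+\lim_{r\downarrow0}\Big(\sum_{i>n+1}\lambda x_i1_{\{|\lambda x_i|>r\}}+\frac\Gamma n\,br^{1-\alpha}\Big),\qquad R_2=u^2+\sum_{i>n+1}(\lambda x_i)^2 .$$
Given $\Gamma$, the points with $i>n+1$ form a Poisson process on $\{|x|<u\}$ with intensity $(\Gamma/n)\nu$. By \eqref{e:b}, the limit above has conditional mean $\Gamma bu$. Its conditional variance, and the conditional mean of the last sum, both equal $\alpha\Gamma u^2/(2-\alpha)$. Now use $\E\Gamma=\operatorname{Var}\Gamma=n+1$. Finally, taking $n=1$ gives $|T|\le1+|R_1|$.
\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{l:smooth}
Let $\zeta_1,\dots,\zeta_{11}$ be i.i.d.\ with density proportional to $x^{-1-\alpha}$ on $(1,2]$. For every Borel set $D\subset\R^2$ and $0<r\le1$, the function
$$z\mapsto\PP\Big(z+\sum_{l=1}^{11}(r\zeta_l,r^2\zeta_l^2)\in D\Big)$$
is $C^3$, and its derivatives of order at most three are bounded by $Cr^{-6}$.
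\end{lemma}

\subsection{Comparison of the two samples}
Replacing $X$ by $-X$ if necessary, assume that $p\ge1/2$. Write $\delta=\delta_n(a)$. Fix a small constant $c_0>0$. We may assume $\delta\le c_0$, since otherwise the theorem is trivial. Put
$$r_j=2^{-j},\qquad I_j=(r_j,2r_j],\qquad J=\max\{j\ge0:\delta\le c_0r_j^{2-\alpha}\}.$$
For $j\le J$, the definition of $\delta$ and \eqref{e:floor} give
\begin{equation}\label{e:basic}
\sup_{x\ge r_j}H(x)\le\delta r_j^{-2}\le c_0r_j^{-\alpha},\qquad nu^2=u^{2-\alpha}\le C\delta\le Cc_0r_j^{2-\alpha}.
\end{equation}
Let $\mu_j=\mu(|x|>r_j)$ and $\pi_j=\pi(|x|>r_j)$. If $c_0$ is small enough, \eqref{e:basic} shows that for all $j\le J$,
$$r_j>u,\qquad \pi_j=r_j^{-\alpha}/n\le\tfrac14,\qquad \mu_j\le\tfrac12,\qquad \min\{\mu(I_j),\pi(I_j)\}\ge cr_j^{-\alpha}/n .$$

For $x\in\R^n$, let $\Sigma(x)=\sum_i(x_i,x_i^2)$. Let $\tau(x)$ be the first $j\ge0$ for which at least eleven coordinates lie in $I_j$, with $\tau=\infty$ if there is none. Suppose that each of $n-1$ or $n$ independent variables falls in $I_j$ with probability at least $cr_j^{-\alpha}/n$, and let $Z$ be the number that do. Then
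\begin{equation}\label{e:few}
\PP(Z<11)\le2^{11}\E2^{-Z}\le Cw_j,\qquad w_j:=\exp(-cr_j^{-\alpha}).
\end{equation}
We allow the constant in $w_j$ to decrease from line to line.

Fix a Borel set $B$, and let
$$D=\{(s,v):v>0,\ s/\sqrt v\in B\},\qquad E_j=\{x\in\R^n:\Sigma(x)\in D,\ \tau(x)=j\}.$$
In the next two lemmas, $j\le J$ is fixed and $r=r_j$. We write $Y\lesssim Y'$, or $Y=O_r(Y')$, if $|Y|\le Cr^{-C}Y'$. Let $\tilde\mu$ be the probability measure equal to $\pi$ on $\{|x|>r\}$ and to $\frac{1-\pi_j}{1-\mu_j}\mu$ on $\{|x|\le r\}$.

\begin{lemma}\label{l:big}
We have $\mu^{\otimes n}(E_j)-\tilde\mu^{\otimes n}(E_j)\lesssim w_j\delta$ if $B=(-\infty,y]$. For general $B$, the same holds with $\delta^*_n(a)$ in place of $\delta$.
\end{lemma}
\begin{proof}
On $\{|x|\le r\}$, the total variation of $\mu-\tilde\mu$ is $|\mu_j-\pi_j|\le H(r)/n$. Together with \eqref{e:basic}, this gives $(\mu-\tilde\mu)(I)\lesssim\delta/n$ for every interval $I$. Similarly, $|\mu-\tilde\mu|(\R)\lesssim\delta_n^*(a)/n$.

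Replace the $n$ factors one at a time. In each step fix the other $n-1$ coordinates, with sum $s$ and sum of squares $v$, and consider the section of $E_j$ in the remaining coordinate. If $j\ge1$, this section is empty unless fewer than eleven of the fixed coordinates lie in $I_{j-1}$. By \eqref{e:few}, it is therefore nonempty with probability at most $Cw_j$; for $j=0$ this bound is trivial. This proves the second assertion.

For the first, note that $v>0$ when the section is nonempty. The function $x\mapsto y\sqrt{v+x^2}-x-s$ is convex or concave, so it is nonnegative on a union of at most two intervals. The indicator of $\{\tau=j\}$ is constant on each of $(-\infty,r]$, $I_j,\dots,I_0$ and $(2,\infty)$. Hence the section is a union of at most $2(j+3)$ intervals, and $j+3\lesssim1$.
\end{proof}

\begin{lemma}\label{l:small}
With $\eta=(\eta_1,\dots,\eta_n)$ and $R$ as in Lemma \ref{l:rep}, for every Borel set $B$,
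$$\tilde\mu^{\otimes n}(E_j)-\PP\big(\Sigma(\eta)+R\in D,\ \tau(\eta)=j\big)\lesssim w_j(\delta+|b|u).$$
\end{lemma}
\begin{proof}
Let $\xi'$ and $\eta'$ have the laws $\mu$ and $\pi$ conditioned on $\{|x|\le r\}$. We first compare these two variables. For $0<x<r$,
$$|\PP(\xi'>x)-\PP(\eta'>x)|+|\PP(\xi'<-x)-\PP(\eta'<-x)|\le\frac Cn\big(H(x)+H(r)+x^{-\alpha}1_{\{x<u\}}\big).$$
Put $\theta=\E\xi'-\E\eta'$. For $f\in C^2([-r,r])$, apply Lemma \ref{l:parts} to $f(x)-f(0)-f'(0)x$. By \eqref{e:basic},
\begin{equation}\label{e:kernel}
|\E f(\xi')-\E f(\eta')-f'(0)\theta|\le\frac{C\|f''\|_\infty}n\Big(\int_0^rxH(x)\dif x+r^2H(r)+u^{2-\alpha}\Big)\le\frac{C\|f''\|_\infty\delta}n .
\end{equation}
Integration by parts gives $\int_{r<|x|\le1}x\,(n\mu-\nu)(\mathrm dx)\lesssim\delta$. Using \eqref{e:b} and the last term of $\delta$, we obtain
$$n(1-\mu_j)\E\xi'=br^{1-\alpha}+O_r(\delta),\qquad n(1-\pi_j)\E\eta'=br^{1-\alpha}-nbu .$$
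Since $\mu_j-\pi_j\lesssim\delta/n$, it follows that
\begin{equation}\label{e:theta}
\theta=\frac{bu}{1-\pi_j}+O_r\Big(\frac\delta n\Big),\qquad |\theta|+|\E\eta'|+\E\eta'^2\lesssim u+\frac1n .
\end{equation}

Now let $\varphi(s,v)$ have derivatives up to order three that are $O_r(1)$. Taylor's formula, first in $\theta$ and then for $x\mapsto\partial_s\varphi(x,x^2)$, gives
$$\E\varphi(\eta'+\theta,\eta'^2)-\E\varphi(\eta',\eta'^2)-\theta\,\partial_s\varphi(0,0)\lesssim|\theta|\big(|\theta|+|\E\eta'|+\E\eta'^2\big)\lesssim\frac{\delta+|b|u}n .$$
The last step uses \eqref{e:theta} and $nu^2\le C\delta$. Combining this with \eqref{e:kernel} for $f(x)=\varphi(x,x^2)$, we get
\begin{equation}\label{e:swap}
\E\varphi(\xi',\xi'^2)-\E\varphi(\eta'+\theta,\eta'^2)\lesssim(\delta+|b|u)/n .
\end{equation}

We turn to the samples. A sample from $\tilde\mu$ is obtained from $\eta$ by replacing each coordinate with $|\eta_i|\le r$ by an independent copy of $\xi'$. This does not change the event $\{\tau=j\}$. Condition on the set of indices with $|\eta_i|>r$, on which of these variables lie in $I_j$, and on all their values except those of the first eleven in $I_j$. This information determines whether $\tau=j$; suppose that it does hold. Let $N$ be the number of indices with $|\eta_i|>r$, and let $M=n-N$.

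The eleven undisclosed variables are distributed as $r\zeta_1,\dots,r\zeta_{11}$. Integrating them out, the two conditional probabilities to be compared are
$$\E\Psi\Big(\sum_{i\le M}(\xi_i',\xi_i'^2)\Big)\qquad\text{and}\qquad\E\Psi(W+R),\quad W=\sum_{i\le M}(\eta_i',\eta_i'^2).$$
Here $\xi_i',\eta_i'$ are independent copies of $\xi',\eta'$, independent of $R$, and $\Psi$ is a function as in Lemma \ref{l:smooth}. Applying \eqref{e:swap} $M$ times to translates of $\Psi$, the first expectation equals
$$\E\Psi\big(W+(M\theta,0)\big)+O_r(\delta+|b|u).$$
By Taylor's formula and Lemma \ref{l:rep}, the second equals
$$\E\Psi\big(W+(\E R_1,0)\big)+O_r(\operatorname{Var}R_1+\E R_2)=\E\Psi\big(W+(\E R_1,0)\big)+O_r(\delta).$$
Finally, by \eqref{e:theta} and \eqref{e:b},
$$M\theta-\E R_1=bu\Big(\frac{r^{-\alpha}-N}{1-\pi_j}-1\Big)-(p-q)u+O_r(\delta)\lesssim\delta+|b|u(N+1).$$
So the conditional probabilities differ by $O_r((N+1)(\delta+|b|u))$. Since $N$ is binomial with mean $r^{-\alpha}$, the Cauchy--Schwarz inequality and \eqref{e:few} give $\E[(N+1)1_{\{\tau=j\}}]\lesssim w_j$. This proves the lemma.
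\end{proof}

\begin{proof}[Proof of Theorem \ref{t:BE}]
By \eqref{e:few} and the maximality of $J$, the event $\{\tau>J\}$ has probability at most $Cw_J\le Cr_J^{2-\alpha}\le C\delta$ under both $\mu^{\otimes n}$ and $\pi^{\otimes n}$. Hence, by Lemma \ref{l:rep},
$$\PP(T_n\in B)-\PP(T\in B)=\sum_{j=0}^J\Big(\mu^{\otimes n}(E_j)-\PP\big(\Sigma(\eta)+R\in D,\ \tau(\eta)=j\big)\Big)+O(\delta).$$
Apply Lemmas \ref{l:big} and \ref{l:small}, and note that $\sum_{j\ge0}r_j^{-C}w_j<\infty$.
\end{proof}

\section{Proofs of Corollary \ref{c:rate} and Theorem \ref{t:exact}}\label{s:lower}
From now on constants may depend on the distribution of $X$. In this section $a=n^{1/\alpha}$.

\begin{proof}[Proof of Corollary \ref{c:rate}]
Let $h=|h_+|+|h_-|$. Then $h(x)\le C\min(x^{-\alpha},x^{-\rho})$ for all $x>0$, and $H(x)=nh(ax)$. The first two terms of $\delta_n(a)$ are at most
$$Cna^{-\min(\rho,2)}+na^{-m}\int_0^ax^{m-1}h(x)\dif x=O(\omega_n).$$
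The third term vanishes in case (B). In case (A) we have $b=-\int_{|x|>1}x\,\nu(\mathrm dx)$ and $\E X=0$, so this term is at most $H(1)+\int_1^\infty H(x)\dif x=O(na^{-\rho})$. In case (C) it is at most $nh(a)+na^{-1}\int_0^ah(x)\dif x$. Both bounds are $O(\omega_n)$, and so is $|b|n^{-1/\alpha}$.
\end{proof}

For real $w$, define
$$k(w,x)=\begin{cases}1-e^{iwx-x^2/2}+iwx,&\text{in case (A)},\\ 1-\cos(wx)e^{-x^2/2},&\text{in case (B)},\\ 1-e^{iwx-x^2/2},&\text{in case (C)},\end{cases}$$
and put
$$\psi(w,t)=1-\E e^{iwtX-t^2X^2/2}=\E k(w,tX),\qquad c(w)=\int k(w,x)\,\nu(\mathrm dx).$$
Then $\operatorname{Re}c(w)\ge c(0)>0$. The exponential formula for Poisson processes gives
\begin{equation}\label{e:LK}
\E e^{iwtS-t^2V^2/2}=e^{-c(w)t^\alpha},\qquad t>0 .
\end{equation}

\begin{lemma}\label{l:exp}
Assume the hypotheses of Theorem \ref{t:exact}. Let $\sigma=\min(\rho,m)$. Let $L(t)=\log(1/t)$ if $\rho=m$, and $L(t)=1$ otherwise. There is a function $d$ such that, for each $w$,
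$$\psi(w,t)=c(w)t^\alpha+(d(w)+o(1))\,t^\sigma L(t),\qquad t\downarrow0 .$$
Moreover, $d(w)c(w)^{-\sigma/\alpha}$ is not constant on $\R\setminus\{0\}$.
\end{lemma}
\begin{proof}
Write $k'=\partial_xk(w,\cdot)$. This function is bounded, and decays rapidly in cases (B) and (C). Near zero, $k'(x)=k_mx^{m-1}+O(|x|^m)$, where $k_1=-iw$ and $k_2=1+w^2$. By Lemma \ref{l:parts},
$$\psi(w,t)-c(w)t^\alpha=t\int_0^\infty\big[k'(tx)h_+(x)-k'(-tx)h_-(x)\big]\dif x .$$
If $\rho<m$, substitute $y=tx$, use dominated convergence and integrate by parts. This gives the expansion with
$$d(w)=\rho\int_0^\infty\big[A_+k(w,y)+A_-k(w,-y)\big]y^{-\rho-1}\dif y .$$
If $\rho=m$, the range $x>1/t$ and the remainder $O(|tx|^m)$ both contribute $O(t^m)$, and we get $d(w)=(A_++(-1)^mA_-)k_m$. If $\rho>m$, dominated convergence gives $d(w)=\gamma k_m$.

The function $d$ is not identically zero. This is clear if $\rho\ge m$. If $\rho<m$ and $A_++A_-\ne0$, then $d(0)\ne0$. Otherwise $A_+=-A_-\neq0$, so we are in case (A) or (C). Then $d'(0)\ne0$, since $i\partial_wk(0,y)$ is odd and has a constant sign for $y>0$.

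In all three cases $(\partial_w^2+w\partial_w)k=x\partial_xk$. Integrating by parts in $x$, or checking $k_1$ and $k_2$ directly, we find
$$c''+wc'=\alpha c,\qquad d''+wd'=\sigma d .$$
Let $\theta=\sigma/\alpha>1$, and suppose that $d=Ac^\theta$ on $\R\setminus\{0\}$. By continuity this holds on $\R$, and $A\ne0$. The first equation gives
$$d''+wd'=\sigma d+A\theta(\theta-1)c^{\theta-2}(c')^2 .$$
The second then forces $c'\equiv0$. So $\alpha c=c''+wc'\equiv0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Only the lower bound remains. Let $\theta=\sigma/\alpha$. By Lemma \ref{l:exp} there are nonzero $w_1,w_2$ such that $d_1c_1^{-\theta}\ne d_2c_2^{-\theta}$, where $c_l=c(w_l)$ and $d_l=d(w_l)$. Consider
$$K(y)=\int_0^\infty\big(e^{iw_1ty}-e^{iw_2ty}\big)e^{-t^2/2}\,\frac{\mathrm dt}t .$$
Two integrations by parts give $i\int_0^\infty e^{itz-t^2/2}\dif t=-1/z+O(z^{-2})$ as $|z|\to\infty$. Hence $K'$ is integrable, and
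\begin{equation}\label{e:test}
|\E K(T_n)-\E K(T)|\le C\Delta_n .
\end{equation}
In the integral for $K(T_n)$, replace $t$ by $tV_n/a$; in the one for $K(T)$, replace $t$ by $tV$. Fubini's theorem applies because $|T_n|\le\sqrt n$ and $\E|T|<\infty$. By \eqref{e:LK},
\begin{align*}
\E K(T_n)&=\int_0^\infty\big[(1-\psi(w_1,t/a))^n-(1-\psi(w_2,t/a))^n\big]\frac{\mathrm dt}t,\\
\E K(T)&=\int_0^\infty\big[e^{-c_1t^\alpha}-e^{-c_2t^\alpha}\big]\frac{\mathrm dt}t=\frac1\alpha\log\frac{c_2}{c_1}.
\end{align*}
Put $M=(\log n)^{2/\alpha}$. The part $t>M$ of the first integral is bounded by
$$C\,\E\Big[\frac{|S_n|}a\int_M^\infty e^{-t^2V_n^2/2a^2}\dif t\Big]\le C\sqrt n\,(1-\psi(0,M/a))^n\le C\sqrt n\,e^{-c\log^2n}=o(\omega_n).$$

For $t\le M$ write $n\psi(w_l,t/a)=c_lt^\alpha+Q_l(t)$. Let $\omega_n'=na^{-\sigma}L(1/a)$, which is a constant multiple of $\omega_n$. By Lemma \ref{l:exp},
$$Q_l(t)/\omega_n'\to d_lt^\sigma,\qquad |Q_l(t)|\le C\omega_n't^\sigma(1+|\log t|).$$
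In particular, $Q_l\to0$ uniformly on $(0,M]$. Let $f(z)=(1-z/n)^n$. For $|z|\le C\log^2n$ and large $n$, both $|f(z)|$ and $|f'(z)|$ are at most $Ce^{-\operatorname{Re}z}$, and $f'(z)\to-e^{-z}$ locally uniformly. Dominated convergence gives
$$\int_0^M\big[f(c_lt^\alpha+Q_l(t))-f(c_lt^\alpha)\big]\frac{\mathrm dt}t=-\omega_n'\Big(\frac{\Gamma(\theta)}\alpha d_lc_l^{-\theta}+o(1)\Big).$$
As $(f(z)-1)/z$ is entire, Cauchy's theorem gives
$$\alpha\int_0^M\big[f(c_1t^\alpha)-f(c_2t^\alpha)\big]\frac{\mathrm dt}t=\int_{c_2M^\alpha}^{c_1M^\alpha}\frac{f(z)-1}z\dif z=\log\frac{c_2}{c_1}+O(e^{-c\log^2n}),$$
where the middle integral is along the line segment. Altogether,
$$\E K(T_n)-\E K(T)=-\frac{\Gamma(\theta)}\alpha\,\omega_n'\big(d_1c_1^{-\theta}-d_2c_2^{-\theta}+o(1)\big),$$
and \eqref{e:test} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:conv}}\label{s:conv}
Corollary \ref{c:rate} shows that (ii) implies (i). Assume (i). We use $\psi$ and $c$ from case (B). The letter $\beta\in(0,1]$ denotes an exponent that may decrease from line to line. The following Tauberian lemma is proved in the appendix.

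\begin{lemma}\label{l:taub}
Let $h$ be bounded and holomorphic in $\{|\arg u|<\vartheta,\ 0<|u|<u_0\}$. Suppose that, for some $\gamma,\kappa>0$,
$$\lambda^\gamma\int_0^{u_0}u^{\gamma-1}e^{-\lambda u}h(u)\dif u=O(\lambda^{-\kappa}),\qquad\lambda\to\infty .$$
Then $h(u)=O(u^\beta)$ as $u\downarrow0$, for some $\beta>0$.
\end{lemma}

Let $N$ be an independent Poisson variable with mean $\lambda\to\infty$, and let $T_0=0$. By (i), the Kolmogorov distance between $T_N$ and $T$ is $O(\lambda^{-\kappa})$. By symmetry and Hoeffding's inequality, $|T_n|$, $|T_N|$ and $|T|$ exceed $y$ with probability at most $2e^{-y^2/2}$. Hence, for $F\in C^1(\R)$ with $F'$ of polynomial growth,
\begin{equation}\label{e:pois}
|\E F(T_N)-\E F(T)|\le C\lambda^{-\kappa/2}\int|F'(y)|e^{-y^2/4}\dif y .
\end{equation}

\subsection{The Laplace transform}
Let $\Lambda(s)=\E(1-e^{-sX^2})$. Average over the signs, and then use $v^{-2}=\int_0^\infty se^{-sv}\dif s$ and Mecke's formula. This gives
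\begin{equation}\label{e:four}
\E T_N^4=3\PP(V_N>0)+2\lambda\int_0^\infty s\Lambda''(s)e^{-\lambda\Lambda(s)}\dif s .
\end{equation}
The same computation for $T$, with a multiple of $s^{\alpha/2}$ in place of $\lambda\Lambda(s)$, gives $\E T^4=1+\alpha$. In particular $\PP(|T|=1)<1$.

By \cite[Theorem 1.1]{CG}, if $T_n$ converges to a law not concentrated on $\{-1,1\}$, then $X$ is in the domain of attraction of a stable law of some index $\alpha'\in(0,2]$. By Remark \ref{r:zero}, or by \cite{GGM} if $\alpha'=2$, the limit then has fourth moment $1+\alpha'$. So $\alpha'=\alpha$, and $\PP(|X|>x)$ is regularly varying of index $-\alpha$.

For small $s>0$ define $h$ by
$$h(\Lambda(s))=-\frac{s\Lambda''(s)}{\Lambda'(s)}-\Big(1-\frac\alpha2\Big).$$
The contribution of $s>s_0$ to \eqref{e:four} is exponentially small in $\lambda$, for any fixed $s_0>0$. So \eqref{e:pois} yields
$$\lambda\int_0^{u_0}h(u)e^{-\lambda u}\dif u=O(\lambda^{-\kappa/2}),\qquad u_0=\Lambda(s_0).$$

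We check that $h$ extends to a sector. The function $\Lambda(z)=z\int_0^\infty e^{-zx}\PP(X^2>x)\dif x$ is holomorphic for $\operatorname{Re}z>0$, and $|\Lambda(z)|\le|z|\Lambda(\operatorname{Re}z)/\operatorname{Re}z$. By the theorems of Karamata and Vitali, $\Lambda(rz)/\Lambda(r)\to z^{\alpha/2}$ locally uniformly in this half plane as $r\downarrow0$. By Rouch\'e's theorem, for small $r$ these maps have holomorphic inverses on a fixed disc about $1$, with values in $\{|z-1|<1/2\}$. Hence $h$ extends holomorphically, with a uniform bound, to the discs $\{|u-u_1|<cu_1\}$ for all small $u_1>0$. These extensions agree on overlaps, and the discs cover a truncated sector.

Taking $s_0$ small, Lemma \ref{l:taub} gives $h(u)=O(u^\beta)$. Since $\Lambda(s)=O(s^{\alpha/4})$, we have $-s\Lambda''/\Lambda'=1-\alpha/2+O(s^\beta)$. Two integrations give $\Lambda(s)=As^{\alpha/2}(1+O(s^\beta))$ with $A>0$. By Karamata's Tauberian theorem, we may rescale $X$ so that $\PP(|X|>x)\sim x^{-\alpha}$. Then
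\begin{equation}\label{e:lap}
\psi(0,t)=\Lambda(t^2/2)=c(0)t^\alpha(1+O(t^\beta)),\qquad t\downarrow0 .
\end{equation}

\subsection{The characteristic function}
A power remainder in a Laplace transform does not imply a power remainder in the tail, because rapid oscillations may remain. We now use (i) again to exclude them. Put
$$c_\infty=\int(1-\cos x)\,\nu(\mathrm dx),\qquad g(s)=\frac{1-\E\cos(sX)}{s^\alpha}-c_\infty .$$
Since $\PP(|X|>x)\le Cx^{-\alpha}$, the function $g$ is bounded on $(0,\infty)$. If $Z$ is standard normal, then \eqref{e:lap} gives, for all $t>0$,
$$\E\big[|Z|^\alpha g(t|Z|)\big]=t^{-\alpha}\psi(0,t)-c(0)=O(t^\beta).$$
Define
$$\ell(u)=u^{-\alpha}\int_0^\infty s^{\alpha-1}e^{-c_\infty(s/u)^\alpha}g(s)\dif s=\int_0^\infty s^{\alpha-1}e^{-c_\infty s^\alpha}g(us)\dif s .$$
The first expression shows that $\ell$ is bounded and holomorphic for $|\arg u|<\pi/8$. The second shows that $\E[|Z|^\alpha\ell(t|Z|)]=O(t^\beta)$. This is the hypothesis of Lemma \ref{l:taub} for the function $\ell(\sqrt u)$, with $\gamma=(\alpha+1)/2$ and $\lambda=1/(2t^2)$. Therefore
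\begin{equation}\label{e:lin}
\ell(u)=O(u^\beta),\qquad u\downarrow0 .
\end{equation}

Next take $w=\lambda^{\kappa/4}$ and
$$F(y)=\int_0^\infty(\cos(wty)-1)e^{-t^2/2}\,\frac{\mathrm dt}t .$$
Since $|F'|\le Cw$, \eqref{e:pois} gives $\E F(T_N)-\E F(T)=O(\lambda^{-\kappa/4})$. As in Section \ref{s:lower},
$$\E F(T_N)=\int_0^\infty\big[e^{-\lambda\psi(w,t)}-e^{-\lambda\psi(0,t)}\big]\frac{\mathrm dt}t,\qquad \E F(T)=\int_0^\infty\big[e^{-\lambda c(w)t^\alpha}-e^{-\lambda c(0)t^\alpha}\big]\frac{\mathrm dt}t .$$
The part $t>1$ of the first integral is at most $Cw\E[|T_N|e^{-V_N^2/2}]$ in absolute value, which is exponentially small by the Cauchy--Schwarz inequality. The same part of the second is exponentially small because $c(w)\ge c(0)$. On $(0,1]$, the integral of $|e^{-\lambda\psi(0,t)}-e^{-\lambda c(0)t^\alpha}|/t$ is $O(\lambda^{-\beta})$ by \eqref{e:lap}. Hence
\begin{equation}\label{e:high}
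\int_0^1\big[e^{-\lambda\psi(w,t)}-e^{-\lambda c(w)t^\alpha}\big]\frac{\mathrm dt}t=O(\lambda^{-\beta}).
\end{equation}

Substitute $t=s/w$, and let $\tilde g(s)=s^{-\alpha}\psi(w,s/w)-c_\infty$. Removing the Gaussian factor from $k$ shows that, uniformly in $s$,
$$|\tilde g(s)-g(s)|\le s^{-\alpha}\psi(0,s/w)\le Cw^{-\alpha},\qquad |c(w)w^{-\alpha}-c_\infty|\le c(0)w^{-\alpha}.$$
Thus \eqref{e:high} and \eqref{e:lin} give, respectively,
\begin{align*}
\int_0^we^{-\lambda c_\infty s^\alpha}\big(e^{-\lambda s^\alpha\tilde g(s)}-1\big)\frac{\mathrm ds}s&=O(\lambda^{-\beta}),\\
\int_0^we^{-\lambda c_\infty s^\alpha}\lambda s^\alpha\tilde g(s)\,\frac{\mathrm ds}s&=\ell(\lambda^{-1/\alpha})+O(w^{-\alpha})=O(\lambda^{-\beta}).
\end{align*}
Add these two relations. By symmetry, $\tilde g$ is real. The function $e^{-z}-1+z$ is nonnegative on $\R$, and is at least $cz^2$ on any bounded interval. We may therefore keep only $s\in[r,2r]$, where $r=\lambda^{-1/\alpha}$, and obtain $\int_r^{2r}\tilde g(s)^2\dif s/s=O(\lambda^{-\beta})$. By the Cauchy--Schwarz inequality,
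\begin{equation}\label{e:L1}
\int_r^{2r}|g(s)|\,\frac{\mathrm ds}s\le Cr^\beta .
\end{equation}
As $g$ is bounded, this holds for all $r>0$.

\subsection{The tail}
For $0<\varepsilon<1/2$, choose an even smooth function $\phi$ with $1_{[-1,1]}\le\phi\le1_{[-1-\varepsilon,1+\varepsilon]}$ and $\int|\phi^{(5)}|\le C\varepsilon^{-4}$. By Fourier inversion,
$$1-\phi(y)=\int_0^\infty(1-\cos sy)\,\chi(s)\dif s,\qquad|\chi(s)|\le C\min(1,\varepsilon^{-4}s^{-5}).$$
Summing \eqref{e:L1} over dyadic intervals gives
$$x^\alpha\E[1-\phi(X/x)]-\int(1-\phi)\dif\nu=\int_0^\infty s^\alpha g(s/x)\chi(s)\dif s=O(\varepsilon^{-4}x^{-\beta}).$$
Now $\int(1-\phi)\dif\nu=1+O(\varepsilon)$, and
$$\PP(|X|>(1+\varepsilon)x)\le\E[1-\phi(X/x)]\le\PP(|X|>x).$$
Hence $x^\alpha\PP(|X|>x)=1+O(\varepsilon+\varepsilon^{-4}x^{-\beta})$. The choice $\varepsilon=x^{-\beta/5}$ proves (ii). \qed

\section{Appendix}
\subsection{Proof of Lemma \ref{l:smooth}}
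We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}. For a fixed $C^1$ amplitude $A$ on $[1,2]$, it states that $|\int_1^2e^{iP}A|\le C/M$ if $P'$ is monotone and $|P'|\ge M$, and that $|\int_1^2e^{iP}A|\le C/\sqrt M$ if $|P''|\ge M$. Take $P(x)=t_1x+t_2x^2$. If $|t_1|\ge8|t_2|$, then $|P'|\ge|t_1|/2$ on $[1,2]$. Otherwise $|P''|\ge|t|/5$, where $t=(t_1,t_2)$. Thus
$$|\E e^{i(t_1\zeta_1+t_2\zeta_1^2)}|\le C(1+|t|)^{-1/2}.$$
Since $|t|^3(1+|t|)^{-11/2}$ is integrable on $\R^2$, the vector $\sum_l(\zeta_l,\zeta_l^2)$ has a $C^3$ density $f$, which has compact support. The function in the lemma is the convolution of $1_D$ with the reflection of $r^{-3}f(s/r,v/r^2)$. The derivatives of this density up to order three have $L^1$ norm at most $Cr^{-6}$. \qed

\subsection{Proof of Lemma \ref{l:taub}}
We may assume $\vartheta<\pi/2$ and $\kappa\le1$. Fix $M>1/u_0$, and let $h_1(u)=h(u/(1+Mu))$. This function is bounded and holomorphic in the whole sector $|\arg u|<\vartheta$. By Cauchy's estimate for $h'$, we have $h_1(u)-h(u)=O(u)$ on $(0,u_0)$. Therefore
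$$L(\lambda)=\lambda^\gamma\int_0^\infty u^{\gamma-1}e^{-\lambda u}h_1(u)\dif u$$
satisfies $|L(\lambda)|\le C\lambda^{-\kappa}$ for all $\lambda>0$. Rotating the path of integration extends $L$ to a bounded holomorphic function on $|\arg\lambda|\le\vartheta_2:=\pi/2+\vartheta/2$.

On the strip $0\le y\le\vartheta_2$, the function
$$\log|L(e^{x+iy})|+\kappa x(1-y/\vartheta_2)$$
is subharmonic. It is bounded above on both boundary lines and grows at most linearly. By the Phragm\'en--Lindel\"of principle it is bounded above. The same argument applies to the lower strip. Hence, with $\vartheta_1=\pi/2+\vartheta/4$ and $\beta=\kappa(1-\vartheta_1/\vartheta_2)$,
$$|L(\lambda)|\le C|\lambda|^{-\beta},\qquad|\arg\lambda|\le\vartheta_1 .$$
In the Laplace inversion formula, deform the contour to the boundary $\mathcal C$ of $\{|\arg\lambda|<\vartheta_1,\ |\lambda|>1/u\}$. This gives
$$u^{\gamma-1}h_1(u)=\frac1{2\pi i}\int_{\mathcal C}e^{\lambda u}\lambda^{-\gamma}L(\lambda)\dif\lambda=O(u^{\gamma-1+\beta}),$$
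and so $h(u)=O(u^\beta)$. \qed

\end{document}
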